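# Correlation length of the driven-dissipative Bose-Hubbard model beyond Bogoliubov theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the correlation length $\xi$ of the exact steady state of the Bose-Hubbard model with coherent drive and one-body loss. The results hold on the infinite lattice in any dimension, for weak drive and any nonzero interaction. Bogoliubov theory predicts that $\xi$ collapses when the excitations become gapped. We prove that, at every detuning, $\xi$ instead lies between $\xi_*/2$ and $\xi_*=1/\operatorname{arsinh}(\gamma/4J)$, where $J$ is the hopping and $\gamma$ the loss rate. The lower bound excludes a set of drive amplitudes whose measure vanishes faster than any power of the drive. The Bogoliubov length is exact in an explicit range of detunings. At large detuning it tends to zero, whereas the one-body, anomalous and density correlations all decay on the length $2J/\gamma+O(\gamma/J)$.

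## I. Introduction

Bosons that hop on a lattice and interact on site are described by the Bose-Hubbard model [1]. Arrays of nonlinear cavities provide a photonic version of it [2,3]. There the particles leak out and are replenished by a laser, so the object of interest is a steady state. Its mean-field phase diagram is well known [4].

Graß [5] added quadratic fluctuations to the mean field on the square lattice. He found a gapped low-density regime with a correlation length of at most about one lattice constant, and a gapless regime with a much longer one. Several works go beyond quadratic order. Van Regemortel *et al.* [6] showed with a truncated hierarchy that Beliaev-Landau scattering modifies the momentum distribution. Biondi *et al.* [7] computed spatial correlations by expanding in the inverse coordination number, and other expansions appear in Refs. [8,9]. These approximations do not determine the asymptotic decay of correlations.

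Rigorous clustering theorems for open lattice systems [10,11] rest on bounded interactions or Gaussian dynamics, and they bound the correlation length only from above. Recent locality bounds for lossy interacting bosons [12] require multiphoton loss. We know of no earlier lower bound on the exact correlation length of the present model.

Here we prove bounds in both directions, without truncating the interaction or the photon number. They show that, at weak drive and fixed $J/\gamma$, closing the gap changes the correlation length by at most a factor of two. The mechanism is absent at quadratic order. The steady state contains tightly bound virtual triples of photons, and losing one photon releases the other two. They separate at a speed of up to $4J$ and both survive with probability $e^{-2\gamma t}$, which gives the length $2J/\gamma$. This resembles the quasiparticle picture of quantum quenches [13].

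Section II defines the model, Sec. III solves its moment hierarchy, and Sec. IV states and proves the results.

## II. Model

On a $d$-dimensional torus, in the frame of the pump, we consider

$$H=\sum_{x,y}h_{xy}b_x^\dagger b_y+\sum_x\Big[\frac U2 b_x^\dagger b_x^\dagger b_xb_x+j(b_x^\dagger+b_x)\Big],$$

$$\partial_t\rho=-i[H,\rho]+\gamma\sum_x\Big(b_x\rho b_x^\dagger-\tfrac12\{b_x^\dagger b_x,\rho\}\Big).$$

The matrix $h$ has dispersion $\varepsilon(k)=-\mu-2J\sum_i\cos k_i$, and we set $\zeta=h-i\gamma/2$. Throughout, $J,\gamma,j>0$, $U\ne0$, and the detuning $\mu$ is real.

A *steady state* is a density matrix in which all moments of the photon number $N$ are finite and all polynomials in the fields have stationary expectations. To see that one exists, impose a cutoff on $N$. Stationarity of $\langle N^p\rangle$ gives $\gamma\langle N^p\rangle\le C\langle(N+1)^{p-1/2}\rangle$, with $C$ independent of the cutoff. The cutoff states therefore have a limit point, which is a steady state. Lemma 2 below provides the thermodynamic limit.

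Let $|x|$ be the maximum norm and $\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$. We define the decay rate and the correlation length by

$$\kappa[f]=\liminf_{|x|\to\infty}\frac{-\log|f(x)|}{|x|},\qquad \frac1\xi=\inf_{A,B}\kappa\big[\langle A;B_x\rangle\big].$$

Here $A,B$ are polynomials in the fields and $B_x$ is the translate of $B$. A superscript $\parallel$ denotes the component along a chosen lattice axis.

As $j\to0$, the Bogoliubov correlators of Ref. [5] become proportional to $1/\zeta(k)$ and $1/|\zeta(k)|^2$. Their decay rate $\kappa_B$ is the smallest $|\operatorname{Im}k^\parallel|$ at which $\zeta$ vanishes with the other components of $k$ real:

$$\cosh\kappa_B=\frac{|m+2J+i\gamma/2|+|m-2J+i\gamma/2|}{4J},\qquad m=\max\{0,|\mu|-2(d-1)J\}.\tag{1}$$

The gapped regime is $|\mu|>2dJ$. We also use the rates

$$\kappa_n=\operatorname{arsinh}\frac{n\gamma}{8J}.$$

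One has $\kappa_B\ge\kappa_2$, with equality for $m=0$.

## III. Moment hierarchy

### A. Equations of motion

Let $X$ be a list of $n$ *lines*. Line $\nu$ has a position $x_\nu$ and a sign $\sigma_\nu$, which is $+$ for $b$ and $-$ for $b^\dagger$. The signs define a *sector*, with charge $Q=\sum_\nu\sigma_\nu$. Write the corresponding normal-ordered moment as $j^ng(X)$. Stationarity reads

$$(K+\mathcal P+Uj^2\mathcal R)g=0\quad(n\ge1),\qquad g(\emptyset)=1,\tag{2}$$

where

$$K=\sum_\nu\Big(\sigma_\nu h_\nu-\frac{i\gamma}2\Big)+V,\qquad V=U\sum_{\nu<\nu'}\frac{\sigma_\nu+\sigma_{\nu'}}2\,\delta_{x_\nu x_{\nu'}},$$

$$\mathcal Pg(X)=\sum_\nu\sigma_\nu\, g(X\setminus\nu),\qquad \mathcal Rg(X)=\sum_\nu\sigma_\nu\, g(X,x_\nu^+,x_\nu^-).$$

We invert $K$ by a Combes-Thomas estimate [14].

**Lemma 1.** *Let $V$ be any bounded real potential. Suppose that a step of line $\nu$ along axis $i$ changes the real function $\varphi(X)$ by at most $p_{\nu i}$. In the norm $\|e^\varphi f\|_2$, the numerical range of $K$ satisfies*

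$$\operatorname{Im}\le-\frac{n\gamma}2+2J\sum_{\nu,i}\sinh p_{\nu i},\qquad |\operatorname{Re}+\mu Q|\le2J\sum_{\nu,i}\cosh p_{\nu i}+\sup|V|.\tag{3}$$

*If finitely many functions $\varphi_r$ give the same right-hand sides, then (3) also holds in the norm $\|wf\|_2$ with $w^{-2}=\sum_re^{2\varphi_r}$.*

*Proof.* Split $e^\varphi Ke^{-\varphi}$ into Hermitian and anti-Hermitian parts. A step that changes $\varphi$ by $t$ has amplitudes of modulus $J\cosh t$ and $J|\sinh t|$ in these parts. Summing over steps gives (3).

Since $K$ equals its transpose, the weights $w$ and $1/w$ give the same numerical range. For the weight $1/w$, both the quadratic form and the squared norm are sums over $r$. Every point of the numerical range is therefore a convex combination of points obeying (3). ∎

If the numerical range has distance $c$ from zero, then $\|K^{-1}\|\le1/c$. If it lies in $\operatorname{Im}\le-c$, then also $\|e^{-itK}\|\le e^{-ct}$.

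For small $\eta>0$, define

$$W_Z(X)=e^{-\eta\sum_\nu|x_\nu-z_\nu|},\qquad \|f\|_n=\sup_Z\|W_Zf\|_2,\qquad a^2=\sum_xe^{-2\eta|x|}.$$

Then $\sup|f|\le\|f\|_n\le a^n\sup|f|$, and

$$\|\mathcal Pf\|_n\le na\|f\|_{n-1},\qquad\|\mathcal Rf\|_n\le na\|f\|_{n+2},\tag{4}$$

with a maximum over sectors understood. The first bound follows by summing over the removed position. For the second, fix $x_\nu=y$ and center the weights of line $\nu$ and of the two added lines at $y$. Then sum over $y$ against $e^{-2\eta|y-z_\nu|}$.

### B. Weak-drive solution

We solve (2) by iteration, as one does for the Kirkwood-Salzburg equations [15].

**Lemma 2.** *There are $j_0,R>0$ such that, for $j<j_0$, the moments of any sequence of steady states on growing tori converge. The limit has all lattice symmetries. It extends analytically in $j^2$ to complex $|j|<j_0$, with $|g(X)|\le R^n$.*

*Proof.* On a torus, let $b_X$ be a product of $p$ annihilators, and put

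$$M(Z)=\sum_XW_Z(X)^2\langle b_X^\dagger b_X\rangle,\qquad M_p=\max_ZM(Z).$$

The interaction drops out of the stationarity equation for $M(Z)$. We bound the hopping as in Lemma 1 and the drive by the Cauchy-Schwarz inequality:

$$p\gamma M(Z)\le4dJp\sinh\eta\;M(Z)+2jpa\sqrt{M(Z)M_{p-1}}.$$

For $4dJ\sinh\eta\le\gamma/2$, this gives $M_p\le(4aj/\gamma)^{2p}$. Cauchy-Schwarz then yields $|g(X)|\le(4a/\gamma)^n$ in every volume. Every limit point of the moments obeys this bound and solves (2) on $\mathbb Z^d$.

For small $\eta$, Lemma 1 gives $\|K^{-1}\|\le1/(cn)$ in $\|\cdot\|_n$, with $c>0$ independent of $n$. In the norm $\sup_nR^{-n}\|\cdot\|_n$, Eq. (4) gives

$$\|K^{-1}(\mathcal P+Uj^2\mathcal R)\|\le\frac ac\big(R^{-1}+|U||j|^2R^2\big).\tag{5}$$

Choose $R\ge\max\{4a/c,\,4a^2/\gamma\}$, and then $j_0$ so small that (5) is at most $1/2$. Equation (2) has a unique solution of finite norm, given by a Neumann series. All limit points coincide with it. ∎

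For two nonempty clusters of lines, set $C(X;Y)=g(X\cup Y)-g(X)g(Y)$, and let $C=0$ if a cluster is empty. Equation (2) implies

$$(K+\mathcal P+Uj^2\mathcal R)C=-\Gamma\,g(X\cup Y).\tag{6}$$

Now $V$ contains only pairs within one cluster, and $\Gamma$ contains the pairs between clusters. The source is supported where the clusters touch. We write $(n_X;n_Y)$ for the cluster sizes and $n=n_X+n_Y$. Only functions invariant under joint translations of $X$ and $Y$ will be needed.

Introduce the weight

$$\omega_\kappa^{-2}=\sum_{\nu\in X,\;\nu'\in Y}\exp\big(-2\kappa|x_\nu^\parallel-y_{\nu'}^\parallel|\big).$$

Each term involves only two lines. For $w=W_Z\omega_\kappa$ and either sign of $\kappa$, Lemma 1 therefore gives

$$\begin{aligned}\operatorname{Im}&\le-n\gamma/2+4J\sinh|\kappa|+O(n\eta),\\ |\operatorname{Re}+\mu Q|&\le2dJn+4J(\cosh\kappa-1)+\sup|V|+O(n\eta).\end{aligned}\tag{7}$$

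**Lemma 3.** *Let $0<\kappa<\min\{\kappa_B,\kappa_3\}$. Alternatively, let $0<\kappa<\kappa_4$ and $|\mu|>6dJ+|U|+2\gamma$. Then there is $R'$ such that $|C|\le R'^n/\omega_\kappa$ for all sufficiently small complex $j$.*

*Proof.* We first show that $\|K^{-1}\|\le1/(cn)$ in the norm $\|\omega_\kappa\,\cdot\,\|_n$. For $n=2$ and $Q=0$, translation invariance gives $K=-i\gamma$.

Under the first hypothesis, the first line of (7) handles $n\ge3$. For $n=2$ and $Q=\pm2$, the inverse is a convolution whose symbol is $1/(2\zeta)$, up to sign and conjugation. Its kernel is summable against $e^{\kappa|x^\parallel|}$ because $\kappa<\kappa_B$.

Under the second hypothesis, the first line of (7) handles $n\ge4$. The remaining sectors have $Q\ne0$ and $\sup|V|\le|U|$. The second line of (7) handles them, since $4J(\cosh\kappa-1)<2\gamma$.

Removing a line increases $\omega_\kappa$. Adding two lines at an occupied position decreases it by at most a factor $\sqrt3$. Hence (4) and (5) persist up to this factor. On the support of the source in (6) we have $\omega_\kappa\le1$, and the source is bounded by $|U|n^2R^n$. For large $R'$ and small $j$, the Neumann series therefore converges with and without the weight. The two series agree term by term, because $K$ is injective on bounded functions. ∎

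### C. Fluctuations around the pure state

We call the coefficient of $j^{2\ell}$ in $g$, in $C$, or in a cumulant of $g$ its *level* $\ell$. Let $\mathcal Z(u,v)$ be the formal generating function of $g$, with $u$ conjugate to $b$ and $v$ to $b^\dagger$. A bar conjugates coefficients and exchanges $u$ and $v$. Equation (2) becomes

$$\Big[\mathcal D-\bar{\mathcal D}+Uj^2\sum_x\big(u_x\partial_{u_x}^2\partial_{v_x}-v_x\partial_{v_x}^2\partial_{u_x}\big)\Big]\mathcal Z=0,$$

$$\mathcal D=\sum_x\Big[u_x(\zeta\partial_u)_x+u_x+\frac U2u_x^2\partial_{u_x}^2\Big].$$

At level 0 the solution factorizes as $e^{S(u)+\bar S(v)}$, with $\mathcal De^S=0$. This is the familiar pure state of weakly driven cavities [16]. Write

$$S=\alpha\sum u_x+\frac12\sum\Delta(x-y)u_xu_y+\frac16\sum S_3(x,y,z)u_xu_yu_z+\dots$$

The equations of degree one and two give

$$\alpha=-\frac1{\zeta(0)},\qquad\hat\Delta(k)=-\frac{U\alpha^2}{2(1+UG)\,\zeta(k)},\qquad G=\int\frac{d^dk}{(2\pi)^d}\frac1{2\zeta(k)}.\tag{8}$$

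Since $\operatorname{Im}G>0$, the prefactor in $\hat\Delta$ is finite and nonzero. For $k+k'+k''=0$, the equation of degree three is

$$[\zeta(k)+\zeta(k')+\zeta(k'')]\hat S_3+\hat\chi(k)+\hat\chi(k')+\hat\chi(k'')=0,\tag{9}$$

where $\chi(x)=U[S_3(0,0,x)+2\alpha\Delta(x)]$.

Apply Lemma 1 with $W_Z$ multiplied by $e^{\Lambda\operatorname{diam}X}$. The first bound in (3) shows that $\Delta$ and $S_3$ decay exponentially in the diameter, for small $\Lambda$. The second shows that any prescribed rate $\Lambda$ is reached when $|\mu|$ is large enough.

Now put $\mathcal Z=e^{S+\bar S}(1+j^2\Phi+\dots)$, so that $\Phi$ generates the level-1 cumulants. With $S_x=\partial_{u_x}S$ and $S_{xx}=\partial_{u_x}^2S$, it satisfies

$$(\mathcal K-\bar{\mathcal K})\Phi=-U\sum_x\big[u_x(S_{xx}+S_x^2)\bar S_x-v_x(\bar S_{xx}+\bar S_x^2)S_x\big],\tag{10}$$

$$\mathcal K=\sum_x\Big[u_x(\zeta\partial_u)_x+\frac U2u_x^2\big(\partial_{u_x}^2+2S_x\partial_{u_x}\big)\Big].$$

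Let $s_x=S_x-\alpha$. Differentiating $e^{-S}\mathcal De^S=0$ with respect to $u_x$ gives

$$Uu_x(S_{xx}+S_x^2)=-(\zeta s)_x-\mathcal Ks_x.$$

The part of the right side of (10) that contains both $u$ and $v$ is therefore $(\mathcal K-\bar{\mathcal K}-i\gamma)\sum_x\bar s_xs_x$. The system (10) is triangular in the degree, with diagonal blocks $K$, so its bounded solution is unique. We obtain

$$\Phi_{\rm mixed}=\sum_x\Big[\bar s_xs_x+\gamma\int_0^\infty dt\;\overline{s_x(t)}\,s_x(t)\Big],\qquad s_x(t)=e^{-it\mathcal K}s_x.\tag{11}$$

Physically, $s_x(t)$ is the disturbance left by the loss of a photon at $x$.

We need (11) only up to degree two in each of $u$ and $v$. Let $A_1$ and $A_2$ be the kernels of degree one and two of $s_0(t)$. They obey

$$i\partial_tA_1=\zeta A_1,\qquad i\partial_tA_2=KA_2+2U\alpha\,\delta_{yy'}A_1(y),\tag{12}$$

with $A_1(0;y)=\Delta(y)$ and $A_2(0;y,y')=S_3(0,y,y')$. By Lemma 1 they decay exponentially in $t$, $|y|$ and $|y'|$, so the sums and integrals in (11) converge.

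The level-1 cumulant of $b_y^\dagger b_{y'}^\dagger b_xb_{x'}$ is thus the positive semidefinite kernel

$$c(y,y';x,x')=\sum_z\int d\tau(t)\,\overline{A_2(t;y-z,y'-z)}\,A_2(t;x-z,x'-z),\tag{13}$$

where $d\tau$ is a unit mass at $t=0$ plus $\gamma\,dt$ on $t>0$. Denote its diagonal by $D(x)=c(0,x;0,x)\ge0$. Positivity gives

$$|c(y,y';x,x')|\le\tfrac12\big[D(y'-y)+D(x'-x)\big].\tag{14}$$

### D. From Taylor coefficients to finite drive

A slowly decaying Taylor coefficient could be cancelled by other orders. The next lemma shows that this is very rare. It uses subharmonicity, in the spirit of Herman's bound on Lyapunov exponents [17], and a standard two-constants argument [18].

**Lemma 4.** *Let $f_j(x)$ be analytic in $|j|<j_0$ and bounded uniformly in $j$ and $x$. Suppose that one Taylor coefficient has decay rate at most $\kappa<\infty$. For every $\delta>0$ and $s\ge1$, the set $E_r=\{0<j<r:\kappa[f_j]>\kappa+\delta\}$ has measure below $r^s$ for all small $r$.*

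*Proof.* Put $M_x(\rho)=\max_{|j|\le\rho}|f_j(x)|$ and $F(\rho)=\limsup_x|x|^{-1}\log M_x(\rho)$. The function $F$ is nondecreasing, and Cauchy's estimate gives $-\kappa\le F\le0$. Let $\theta=1/(2s)$, and fix $\rho$ with $F(\rho)-F(0^+)<\theta\delta$.

Suppose that $|E_r|\ge r^s$ for arbitrarily small $r$. For such $r$ there is a compact $E\subset[0,r]$, with $|E|\ge r^s/2$, on which $|f_j(x)|\le e^{-(\kappa+\delta)|x|}$ for all large $x$, uniformly in $j$. Consider the Green potential

$$\mathcal G(j)=\frac1{|E|}\int_E\log\Big|\frac{\rho^2-jt}{\rho(j-t)}\Big|\,dt.$$

It is continuous, harmonic off $E$, and zero on $|j|=\rho$. It is at most $\log(4e\rho/|E|)$ on the disc, and at least $\log(\rho/4r)$ for $|j|\le r\le\rho/2$. The ratio of the second bound to the first exceeds $\theta$ for small $r$.

Compare $\log|f_j(x)|$ with an affine function of $\mathcal G$ on the disc minus $E$. The maximum principle gives

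$$M_x(r)\le M_x(\rho)^{1-\theta}e^{-\theta(\kappa+\delta)|x|}.$$

Hence $F(0^+)\le(1-\theta)F(\rho)+\theta(F(0^+)-\delta)<F(0^+)$, a contradiction. ∎

## IV. Results

We say that a rate $\kappa(j)$ *lies in $[\kappa_-,\kappa_+]$ at weak drive* if, for every $\delta>0$:

1. $\kappa(j)\ge\kappa_--\delta$ for all sufficiently small $j>0$;
2. the set of $j\in(0,r)$ with $\kappa(j)>\kappa_++\delta$ has measure $O(r^s)$ as $r\to0$, for every $s$.

### A. Arbitrary detuning

**Theorem 1.** *For all $d\ge1$, $J,\gamma>0$, $U\neq0$ and $\mu\in\mathbb R$, the rate $1/\xi$ lies in*

$$\big[\min\{\kappa_B,\kappa_3\},\ \min\{\kappa_B,2\kappa_2\}\big]$$

*at weak drive. If $|\mu|>6dJ+|U|+2\gamma$, it lies in $[\kappa_4,2\kappa_2]$.*

In particular, $1/\xi$ lies in $[\kappa_2,2\kappa_2]$ at every detuning. The Bogoliubov length is exact whenever $\kappa_B\le\kappa_3$, which includes $|\mu|\le2(d-1)J$. It is too short whenever $\kappa_B>2\kappa_2$.

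For $\gamma\le J$, the last case covers the entire gapped regime. Indeed, with $t=\gamma/8J\le1/8$, Eq. (1) gives $\cosh\kappa_B>1+t\ge1+8t^2=\cosh2\kappa_2$ there.

As an example, take the gapped parameters $d=2$, $\mu=8J$, $\gamma=1.6J$ of Ref. [5] and let $j\to0$. Equation (1) gives $1/\kappa_B\approx0.56$, while Theorem 1 places $\xi$ between $1.28$ and $1.76$.

The main step is to show that the emission of fast pairs cannot cancel by interference.

**Proposition.** *For every $U\ne0$ and every $\mu$, one has $\kappa[D]\le2\kappa_2$.*

*Proof.* Suppose that $\kappa[D]>2\kappa_2$. By (13), $e^{\beta|y-y'|}A_2$ is square summable and square integrable against $d\tau$ for some $\beta>\kappa_2$. Interpolate this bound with the exponential decay of $A_2$ in $t,y,y'$. After a slight decrease of $\beta$, which keeps $\beta>\kappa_2$, the same function is absolutely summable and integrable.

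Take the Fourier transform of $A_2$ at momenta $P/2\pm q$, and its Laplace transform with kernel $e^{i(E-i\gamma)t}$, where $\operatorname{Im}E>\gamma$. For real $P$, the result $\hat A_2$ is analytic in $|\operatorname{Im}q^\parallel|<\beta$. So is $\hat S_3$, the Fourier transform of $A_2(0)$.

Let $e_P(q)=\varepsilon(P/2+q)+\varepsilon(P/2-q)$. The two-photon Hamiltonian $H_P=e_P+U|1\rangle\langle1|$ is self-adjoint on $L^2$ of the normalized Brillouin zone. Equation (12) gives

$$[E-e_P(q)]\hat A_2=i\hat S_3+B_P(E),\tag{15}$$

where

$$B_P(E)=iU\langle1,(E-H_P)^{-1}\hat S_3\rangle+2iU\alpha\hat\Delta(P)\,\frac{1+U\langle1,(E-H_P)^{-1}1\rangle}{E-\varepsilon(P)-i\gamma/2}.$$

The function $B_P$ is meromorphic in $\operatorname{Im}E>0$. It has exactly one pole there, at $E=\varepsilon(P)+i\gamma/2$. The residue is nonzero by (8), and because $\langle1,(E-H_P)^{-1}1\rangle$ has strictly negative imaginary part.

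Now take $P$ and $q$ along the chosen axis and regard them as numbers, with $P$ small and real. Then

$$e_P(q)=-2\mu-4J(d-1)-4J\cos(P/2)\cos q.$$

This function maps the half-strip $\Sigma=\{0<\operatorname{Re}q<\pi,\ \operatorname{Im}q>0\}$ conformally onto the upper half-plane. Since $4J\sinh\beta>\gamma$, there is an open set of $q\in\Sigma$ with $\operatorname{Im}q<\beta$ and $\operatorname{Im}e_P(q)>\gamma$. Setting $E=e_P(q)$ in (15) gives $\hat S_3=iB_P(e_P(q))$ on this set. By analytic continuation, the identity holds down to the real axis.

Insert it into (9) and use that $\hat\chi$ is even:

$$\hat\chi(q+P/2)+\hat\chi(q-P/2)=-\hat\chi(P)-i\big[e_P(q)+\varepsilon(P)-\tfrac32i\gamma\big]B_P(e_P(q)).\tag{16}$$

The right side is meromorphic on $\Sigma$ with exactly one pole, because the bracket equals $2\varepsilon(P)-i\gamma\neq0$ at the pole of $B_P$.

For $P=0$, Eq. (16) continues $\hat\chi$ to $\Sigma$ with exactly one pole $q_0$. For small $P\ne0$, the left side of (16) then has two distinct poles, $q_0\pm P/2$. The right side has only one, a contradiction. ∎

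*Proof of Theorem 1.* The lower bounds on $1/\xi$ follow from Lemma 3, applied along each axis.

The coefficient of $j^2$ in $\langle b_0;b_x\rangle$ is $\Delta(x)$. By (8), $\hat\Delta$ has a pole at $|\operatorname{Im}k^\parallel|=\kappa_B$, so $\kappa[\Delta]\le\kappa_B$. Lemmas 2 and 4 give the upper bound $\kappa_B$.

Next let $\tilde n_x=(b_x-\langle b_x\rangle)^\dagger(b_x-\langle b_x\rangle)$. For $x\ne0$, the cumulant of $b_0^\dagger b_x^\dagger b_0b_x$ equals

$$\langle\tilde n_0;\tilde n_x\rangle-|\langle b_0;b_x\rangle|^2-|\langle b_0^\dagger;b_x\rangle|^2.$$

Its decay rate is therefore at least $1/\xi$. As a polynomial in the moments, it is bounded and analytic in $j$. Its coefficient of $j^6$ is $D(x)$. The Proposition and Lemma 4 give the upper bound $2\kappa_2$. ∎

### B. Large detuning

Theorem 1 concerns the slowest correlation function. We now show that the long tail is present in both two-point functions studied in Ref. [5], and in the correlations of the density $n_x=b_x^\dagger b_x$.

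**Theorem 2.** *Let $U\ne0$ and $0<\gamma<3J$. There is $\mu_0=\mu_0(d,J,\gamma,U)$ such that, for $|\mu|\ge\mu_0$, the decay rate of each of*

$$\langle b_0^\dagger;b_x\rangle,\qquad\langle b_0;b_x\rangle,\qquad\langle n_0;n_x\rangle$$

*lies in $[\kappa_4,2\kappa_2]$ at weak drive.*

Both endpoints correspond to a length $2J/\gamma+O(\gamma/J)$, independent of $\mu$ and $U$. In contrast, $1/\kappa_B\sim1/\log(|\mu|/J)$ tends to zero.

*Proof.* Lemma 3 gives the lower bound. By Lemma 4, it suffices to find for each function a Taylor coefficient with decay rate at most $2\kappa_2$. The condition $\gamma<3J$ is equivalent to $2\kappa_2<\kappa_5$. Fix $2\kappa_2<\lambda_1<\kappa'<\kappa_5$, and take $|\mu|$ large.

*Step 1: two classes of functions.* Call a function $f(X;Y)$ in a fixed sector *fast* if $\omega_{\kappa'}f$ is bounded for each choice of axis. Consider the transform

$$\tilde f(\lambda;X,Y)=\sum_xe^{\lambda x^\parallel}f(X;Y+x).$$

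By Lemma 3, it converges at small $\lambda$ for every level of $C$. Call $f$ *regular* if $\tilde f$ continues analytically to a neighborhood of $[0,2\kappa_2]$, with $\omega_{-\lambda_1}\tilde f$ uniformly bounded.

Fast functions are regular. To see this, take a weighted geometric mean of the $d$ bounds, with weight close to one on the chosen axis. The source in (6) is fast. The operators $K,\mathcal P,\mathcal R$ commute with the transform and preserve both classes.

By (7), $K^{-1}$ preserves both classes if $n\ge5$, and also if $n\le4$ and $Q\ne0$. The same holds in the neutral $(1;1)$ sectors, where $K=-i\gamma$.

In the neutral $(1;3)$ and $(3;1)$ sectors, $K^{-1}$ preserves regularity. If $X$ is a single line at $x$, then $\tilde f(\lambda;x,Y)=e^{\lambda x^\parallel}\tilde f(\lambda;0,Y)$. So $h$ acts on this line as the number $-\mu-2J(\cosh\lambda+d-1)$. Each term of the weight now involves only one moving line, and Lemma 1 gives

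$$\operatorname{Im}\le-2\gamma+2J\sinh\lambda_1+2J|\operatorname{Im}\cosh\lambda|+O(\eta)<0$$

near the real $\lambda$ axis. Thus $K^{-1}$ preserves regularity in every sector except the neutral $(2;2)$ sectors.

*Step 2: the two lowest levels.* At level 0, the neutral four-line components of $C$ are polynomials in $\alpha$, $\Delta$ and their conjugates. Each term contains a factor $\Delta$ or $\bar\Delta$ joining the clusters, so these components are fast. Induction in (6) shows that all level-0 components are fast. It then shows the same for the level-1 components with $n\le3$, and for those with $n=4$ and $Q\neq0$.

Expand a neutral $(2;2)$ component of level 1 in cumulants. Every term other than (13) contains a cumulant with at most three lines that joins the clusters. The component therefore equals $c$ plus a fast function. In particular, the coefficient of $j^6$ in $\langle n_0;n_x\rangle$ is $D(x)$ plus a fast function. The Proposition settles the density correlator.

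For the clusters $(b^\dagger b^\dagger;bb)$, and likewise for $(bb;b^\dagger b^\dagger)$, the kernel $c$ is regular. The transform of (13) is the $d\tau$ integral of a product of two amplitudes with total momentum $\pm i\lambda$ along the axis. Their initial values are analytic in $\lambda$, since $\Delta$ and $S_3$ decay at rate $\kappa'$ in the diameter. For real $\lambda$, the number $\varepsilon(P)$ is real at such momenta and $H_P$ is self-adjoint, because $\cos(i\lambda/2)$ is real. By (12), both amplitudes are $O(e^{-\gamma t/4})$ in $\ell^2$ of the relative coordinate for $\lambda$ near the real axis. The remaining factor is the exponential of $\lambda$ times the difference of the centers of mass, which the weight $\omega_{-\lambda_1}$ controls.

*Step 3: reduction of order $j^8$.* The $j^8$ coefficient of either two-point function is a $(1;1)$ component of level 3. Define the *excess* of a component as its level minus the number of its single-line clusters. The equation for a component involves only components of equal or smaller excess. Components of excess at most zero are regular, by induction on the level and then on $n$. Indeed, their $(2;2)$ sectors occur only at level 0.

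Our starting component has excess one. Along dependencies that keep the excess equal to one, a cluster that starts as $b^\sigma$ takes one of four types:

$$0:\ b^\sigma,\qquad1:\ b^\sigma b^\dagger b,\qquad2:\ b^\dagger b,\qquad2':\ b^\sigma b^\sigma.$$

Components containing a cluster of type $2'$ are regular by Steps 1 and 2. The nine remaining components $f_{\iota\iota'}$, with $\iota,\iota'\in\{0,1,2\}$, satisfy

$$(\mathcal B_X+\mathcal B_Y)f=\text{regular}.$$

On each cluster,

$$\mathcal B(f_0,f_1,f_2)=(Kf_0+U\mathcal Rf_1,\ Kf_1+\mathcal P'f_2,\ Kf_2),$$

where $\mathcal P'$ is the part of $\mathcal P$ that leads from type 1 to type 2.

We remove $\mathcal P'$ by a Schrieffer-Wolff transformation [19]. Let $K'$ be $K$ without its $\mu$ term, and solve

$$T_1=\frac\sigma\mu(\mathcal P'+K'T_1-T_1K'),\qquad T_0=\frac\sigma\mu(U\mathcal RT_1+K'T_0-T_0K').$$

Use the kernel norm $\sup_X\sum_{X'}|T(X,X')|e^{\lambda_1d(X',X)}$, where $d(X',X)$ is the largest distance from a point of $X'$ to $X$. This norm is submultiplicative, and $K',\mathcal P',\mathcal R$ have finite norms independent of $\mu$. Iteration therefore converges for large $|\mu|$. The solutions commute with translations and preserve regularity. Moreover,

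$$T_0=\frac U{\mu^2}\mathcal R\mathcal P'+O(|\mu|^{-3}),\qquad(\mathcal R\mathcal P'f_2)(x)=2f_2(x,x).\tag{17}$$

Set $T(f_0,f_1,f_2)=(T_0f_2,T_1f_2,0)$. Then $T^2=0$ and $(1-T)\mathcal B=\mathcal B^0(1-T)$, where $\mathcal B^0$ is $\mathcal B$ with $\mathcal P'$ deleted. The function $f'=(1-T_X)(1-T_Y)f$ obeys $(\mathcal B_X^0+\mathcal B_Y^0)f'=\text{regular}$. In this triangular system $f'_{22}=f_{22}$ is decoupled, so the other eight components are regular by Step 1.

Transforming back gives $f_{00}=T_{0,X}T_{0,Y}f_{22}+\text{regular}$. By Step 2 and Eqs. (14) and (17),

$$f_{00}(0;x)=\frac{4U^2}{\mu^4}D'(x)+\text{regular},\qquad|D'(x)-D(x)|\le\sum_yw(y)D(x+y),\tag{18}$$

where $w\ge0$ and $\sum_yw(y)e^{\lambda_1|y|}=O(1/|\mu|)$. Take $|\mu|$ so large that this sum is at most $1/2$.

*Step 4: the tail cannot cancel.* We adapt the proof of Pringsheim's theorem on series with positive coefficients. Let $\lambda_c$ be the abscissa of convergence of $\sum_xe^{\lambda x^\parallel}D(x)$. Exponential decay, lattice symmetry and the Proposition give $0<\lambda_c\le2\kappa_2$.

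Suppose that $\kappa[f_{00}]>2\kappa_2$. By (18), the transform of $D'$ then continues analytically through $\lambda_c$. Choose $0<\delta<\lambda_0<\lambda_c<\lambda_0+\delta<\lambda_1$ such that its Taylor series at $\lambda_0$ converges at $\lambda_0+\delta$. Define

$$\psi_N(t)=e^{\lambda_0t}\sum_{p\le N}\frac{(\delta t)^p}{p!}.$$

The sums $\sum_x\psi_N(x^\parallel)D'(x)$ are the partial sums of that Taylor series, so they are bounded in $N$. Since $|\psi_N|\le1$ for $t\le0$, they remain bounded when $\psi_N$ is replaced by $\psi_N^+(t)=\psi_N(\max\{t,0\})$.

This positive function satisfies $\psi_N^+(t+t')\le e^{\lambda_1|t'|}\psi_N^+(t)$. Equation (18) therefore gives

$$\frac12\sum_x\psi_N^+(x^\parallel)D(x)\le\Big|\sum_x\psi_N^+(x^\parallel)D'(x)\Big|\le\text{const}.$$

Letting $N\to\infty$ shows that $\sum_xe^{(\lambda_0+\delta)x^\parallel}D(x)$ converges, which contradicts $\lambda_0+\delta>\lambda_c$. Hence $\kappa[f_{00}]\le2\kappa_2$. ∎

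## V. Conclusions

At weak drive, the correlation length of the driven-dissipative Bose-Hubbard model is fixed by $J/\gamma$ to within a factor of two, for every detuning and every nonzero interaction. The Bogoliubov length is exact when $\kappa_B\le\kappa_3$. In the gapped regime with $\gamma\le J$ it misses the slowest decay, which comes from photon pairs released by losses. At large detuning this decay appears in the field and density correlators themselves.

The tails we identified are weak: they occur at order $j^6$ in the density correlator and at order $j^8$ in the field correlators. The Gaussian decay found in Ref. [5] can therefore remain a good description at short distances.

Our threshold on the drive is not optimized and need not include the amplitudes used in Ref. [5]. We make no statement about the bistable or high-density regimes. It remains open to remove the exceptional set of drive amplitudes and to determine the exact rate within the intervals of Theorem 1.
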